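\documentclass[10pt]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introdefn}{Definition}
\renewcommand{\theintrodefn}{\Alph{introdefn}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{intrormk}{Remark}
\renewcommand{\theintrormk}{A.\arabic{intrormk}}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title{\sffamily A Short Proof of Cutoff for Almost All\\ Random Walks on Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
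\maketitle

\begin{abstract}
Draw $k$ independent, uniform elements of a finite Abelian group $G$ and run the random walk on the resulting Cayley graph, directed or undirected. Hermon and Olesker-Taylor proved that, with high probability, this walk has cutoff at an explicit entropic time whenever $k\lesssim\log|G|$ and $k-d(G)\gg1$, where $d(G)$ is the least number of elements generating $G$. Their proof conditions on typical events, uses three arguments for three ranges of $k$ and takes its entropy estimates from a separate supplement.

We give a short, self-contained proof of the whole theorem, including the asymptotics of the cutoff time. One argument covers every $k$, and it needs no typical events. Both the upper and the lower bound reduce to a fractional moment of the heat kernel on a cycle, which we estimate uniformly in the length of the cycle. The proof also gives errors exponentially small in $k-d(G)$, and cutoff in relative entropy.
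\end{abstract}

\begin{quote}\small
\emph{Keywords:} cutoff, random Cayley graphs, Abelian groups, entropy, fractional moments

\emph{MSC 2020 subject classifications:} 05C80, 05C81; 60B15, 60J27; 94A17
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Results}

\subsection{Motivation, Brief Overview and Notation}

\subsubsection{The Aldous--Diaconis Conjecture and Few Generators}

Aldous and Diaconis \cite{AD} predicted that a random walk on a finite group $G$, driven by $k$ random generators, reaches equilibrium abruptly when $k\gg\log|G|$ and $\log k\ll\log|G|$. For Abelian groups this was confirmed in the 1990s. When $k\lesssim\log|G|$, the walk reuses its generators before it mixes, and the structure of $G$ begins to matter. Hermon and Olesker-Taylor \cite{HOT} settled this range for all Abelian groups. The purpose of this article is to give a simpler proof of their theorem.

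\subsubsection{Brief Overview of the Proof}

Three observations account for the simplification.
\begin{itemize}
\item Jensen's inequality bounds the expected relative entropy of the walk by $\E\log(1+\Sigma)$, where $\Sigma$ has one term for each non-trivial character of $G$. A small power of each term has an expectation which factorises over the generators. This replaces conditioning on typical events.
\item The characters of small order give a convergent series. The terms of all the remaining characters are dominated by a single product, so they are handled together. This removes the division into ranges of $k$, and with it all counting of subgroups and divisors.
\item The entropy production of a walk on a cycle is the relative entropy between its law and a shift of that law. Pinsker's inequality then gives the entropy growth which we need, on every cycle and at every time.
\end{itemize}

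\subsubsection{Notation and Terminology}

Throughout, $G$ is a finite Abelian group, written additively, and $d(G)$ is the least number of elements which generate it. Let $Z=(Z_1,\dots,Z_k)$ be uniform on $G^k$. The walk $S$ starts from $0$ and jumps at rate $1$. At each jump it picks $i$ uniformly from $\{1,\dots,k\}$ and adds $\xi Z_i$. Here $\xi=1$ on the directed Cayley graph $G_k^+$, while $\xi$ is a uniform sign on the undirected graph $G_k^-$. We treat the two cases together.

Let $W_i(t)$ be the signed number of uses of $Z_i$ up to time $t$. Then $W$ is a rate-$1$ walk on $\Z^k$, independent of $Z$, and $S(t)=W(t)\cdot Z$. Write $p_{Z,t}$ for the law of $S(t)$ given $Z$. Its total variation (TV) distance and relative entropy from the uniform law are
\[
d_Z(t):=\tfrac12\sum_{g\in G}\bigl|p_{Z,t}(g)-|G|^{-1}\bigr|
\quad\text{and}\quad
D_Z(t):=\sum_{g\in G}p_{Z,t}(g)\log\bigl(|G|\,p_{Z,t}(g)\bigr).
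\]

Asymptotic statements refer to a sequence of pairs $(k,G)$. We write $a\ll b$ for $a/b\to0$, $a\lesssim b$ for $a=O(b)$, $a\asymp b$ for $a\lesssim b\lesssim a$ and $a\sim b$ for $a/b\to1$. There is \emph{cutoff at $\tau$ with high probability} (\emph{whp}) if $d_Z((1-\eps)\tau)\to1$ and $d_Z((1+\eps)\tau)\to0$ in probability for each fixed $\eps\in(0,1)$.

\subsection{Statement of Main Result}

The following definition and theorem are from \cite{HOT}, where the latter is Theorem~A.

\begin{introdefn}
Let $k>d(G)$. For $\gamma\in\mathbb N\cup\{\infty\}$, the \emph{entropic time} $\tau_\gamma$ is the time $t$ at which $W(t)\bmod\gamma$ has entropy $\log|G/\gamma G|$. By convention, reduction modulo $\infty$ does nothing, $\infty G=\{0\}$ and $\tau_1=0$. Put $\tau_*:=\max_\gamma\tau_\gamma$.
\end{introdefn}

\begin{introthm}\label{thm:A}
Let $G$ be Abelian and $1\ll k\lesssim\log|G|$. If $k-d(G)\gg1$, then the walk on $G_k^\pm$ has cutoff at $\tau_*$ whp. The entropic times satisfy the following, provided only that $k>d(G)$.
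\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item We have $k|G|^{2/k}\lesssim\tau_*\lesssim k|G|^{2/k}\log k$.
\item If $k-d(G)\asymp k\asymp\log|G|$, then $\tau_*\asymp k|G|^{2/k}\asymp k$.
\item If $k-d(G)\asymp k$ and $d(G)\ll\log|G|$, then $\tau_*\sim\tau_\infty$, a function of $k$ and $|G|$ alone.
\item If $k\ll\log|G|$, then $\tau_\infty\sim k|G|^{2/k}/(2\pi e)$.
\end{enumerate}
\end{introthm}

\begin{intrormk}
We prove a non-asymptotic form of the cutoff statement, Theorem~\ref{thm:quant}. Its lower bound holds for every $Z$, and its upper bound holds in relative entropy. Parts (i)--(iv) are proved in \S\ref{sec:eval}.
\end{intrormk}

\begin{intrormk}
No result of \cite{HOT} or its supplement \cite{Supp} is used. Beyond basic Fourier analysis and convexity, we need only Pinsker's inequality \cite[Lemma~11.6.1]{CT}: probability vectors $p$ and $q$ satisfy
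\[
\textstyle\sum_x p(x)\log\bigl(p(x)/q(x)\bigr)\ge\tfrac12\bigl(\sum_x|p(x)-q(x)|\bigr)^2 .
\]
The further results of \cite{HOT}, on limit profiles, separation and nilpotent groups, are not reproved here.
\end{intrormk}

\subsection{Historic Overview}

\subsubsection{Cutoff on Random Cayley Graphs}

The Abelian case with $k\gg\log|G|$ is due to Dou and Hildebrand \cite{DH,Hil}; see also Roichman \cite{Roi}. For smaller $k$, Wilson \cite{Wil} treated $\Z_2^d$ and Hough \cite{Hou} treated cyclic groups of prime order. Recently, Zhu \cite{Zhu} established cutoff for arbitrary finite groups when $k\ge2^{14}\log|G|$ and $\log k\ll\log|G|$, at a time defined through the expected entropy of the walk on $G$ itself.

As far as we know, \cite{HOT} contains the only earlier proof of Theorem~\ref{thm:A} in full. It is an $L_2$ calculation, conditioned on $W$ being typical modulo various $\gamma$. A union bound over these moduli is affordable when $k\gg\sqrt{\log|G|}$. A separate argument with greatest common divisors covers small $k$, and a third, using bounds on the divisor function, covers the gap between the two. We keep the framework of \cite{HOT}: the auxiliary walk $W$, the entropic times, the averaging over $Z$ and the use of quotients for the lower bound. That paper credits Allan Sly with suggesting the entropy idea.

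\subsubsection{General Criteria for Cutoff}

Salez \cite{Sal} derived cutoff from concentration of information, and Pedrotti and Salez \cite{PS} refined his criterion. Blachar, Hermon and Salez \cite{BHS} have now shown that, on Abelian Cayley graphs of degree $O(\log|G|)$, cutoff is equivalent to the product condition: the mixing time multiplied by the spectral gap diverges. This accounts for the occurrence of cutoff in our setting, once that condition has been checked for random generators. It does not locate the mixing time, which Theorem~\ref{thm:A} does.

\subsubsection{Fractional Moments and Entropy Estimates}

Taking a small power before applying a union bound goes back to Gallager's proof of the coding theorem \cite{Gal}. The use of Jensen's inequality and a fractional moment in Lemma~\ref{lem:hash} follows Hayashi's bound for universal hash functions \cite{Hay}; see \cite{PB} for random linear maps over finite fields. For general $G$, the map $w\mapsto w\cdot Z$ is not a universal hash function, and each modulus contributes its own term. Constraints indexed by subgroups also arise for group codes \cite{CF}.

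Lemmas~\ref{lem:growth} and~\ref{lem:conc} are counterparts of the growth and concentration estimates in \cite[\S3.3]{HOT}, whose proofs are in \cite{Supp}; we prove them directly. Comparing the fluctuations of information with entropy production is also the theme of \cite{PS,BHS}. The tilting argument in Lemma~\ref{lem:kernel} is classical.

\section{Entropic Times and Fractional Moments}\label{sec:cycle}

This section reduces the entropic times to one dimension and proves the estimate behind both mixing bounds, Proposition~\ref{prop:mom}. In it, $c$ and $C$ are positive absolute constants which may change from line to line.

\subsection{Entropic Times: Definition in One Dimension}

Abbreviate $n:=|G|$, $n_\gamma:=|G/\gamma G|$ and $m:=k-d(G)\ge1$. Let $(X_s)_{s\ge0}$ be the rate-$1$ walk on $\Z$ with steps distributed as $\xi$ and $X_0=0$. The coordinates of $W(ks)$ are independent copies of $X_s$. Set
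\[
\nu_{\gamma,s}(x):=\P(X_s\equiv x\bmod\gamma),\qquad
H_\gamma(s):=-\E\log\nu_{\gamma,s}(X_s),\qquad
L_s:=\sqrt{1+s}.
\]
We view $\nu_{\gamma,s}$ either as a law on $\Z_\gamma$, with $\Z_\infty:=\Z$, or as a function on $\Z$. For $\gamma\ge2$, the entropy $H_\gamma$ is continuous and increases strictly from $0$ to $\log\gamma$. For finite $\gamma$, put
\[
R_\gamma(s):=\log\gamma-H_\gamma(s)\quad\text{and}\quad r_\gamma(s):=R_\gamma(s)\wedge1 .
\]

Let $\sigma_\gamma:=\tau_\gamma/k$ and $\sigma_*:=\tau_*/k$, so that $kH_\gamma(\sigma_\gamma)=\log n_\gamma$. For finite $\gamma$, the group $G/\gamma G$ is generated by $d(G)$ elements of order dividing $\gamma$. Hence $n_\gamma\le\gamma^{d(G)}$, and
\begin{equation}\label{eq:slack}
kR_\gamma(\sigma_\gamma)=k\log\gamma-\log n_\gamma\ge m\log\gamma .
\end{equation}
Replacing $\gamma$ by $\gcd(\gamma,n)$, or $\infty$ by $n$, preserves $\gamma G$ and does not increase $H_\gamma$. So the maximum defining $\sigma_*$ is attained at a divisor of $n$. Finally, for any $A>0$,
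\begin{equation}\label{eq:sA}
k\le A\log n\quad\text{implies}\quad\sigma_*\ge\sigma_\infty\ge s_A:=H_\infty^{-1}(1/A)>0 .
\end{equation}

\subsection{Fractional Moments: Precise Statement}

For each $\theta$, Jensen's inequality gives $\E[\nu_{\gamma,s}(X_s)^\theta]\ge e^{-\theta H_\gamma(s)}$. For small $\theta$, a slight change of time reverses this inequality, with room to spare.

\begin{prop}\label{prop:mom}
For each $\delta>0$, there exist $\theta,\kappa\in(0,\frac12]$ and $K\ge1$ such that the following hold whenever $v\ge0$ and $u-v\ge\delta(1+v)$. For all finite $\gamma\ge2$,
\begin{align}
\E\bigl[\nu_{\gamma,u}(X_u)^{\theta}\bigr]&\le\exp\bigl(-\theta H_\gamma(v)-\theta\kappa\,r_\gamma(v)\bigr),\label{eq:plus}\\
\E\bigl[\nu_{\gamma,v}(X_v)^{-\theta}\bigr]&\le\exp\bigl(\theta H_\gamma(u)-\theta\kappa\,r_\gamma(v)\bigr).\label{eq:minus}
\end{align}
Moreover, the large moduli satisfy the joint bound
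\begin{equation}\label{eq:large}
\E\Bigl[\,\sup_{\gamma>KL_u}\nu_{\gamma,u}(X_u)^{\theta}\Bigr]\le\exp\bigl(-\theta H_\infty(v)-\theta\kappa/2\bigr).
\end{equation}
\end{prop}

The proof follows three short lemmas.

\subsection{Auxiliary Lemmas: Heat Kernel, Entropy Growth and Concentration}

\begin{lem}\label{lem:kernel}
For all $s\ge0$ and $x\in\Z$,
\begin{equation}\label{eq:env}
\nu_{\infty,s}(x)\le CL_s^{-1}\exp\bigl(-|x-\E X_s|/L_s\bigr).
\end{equation}
Consequently, for $2\le\gamma\le\infty$ and $\ell:=\gamma\wedge L_s$,
\begin{equation}\label{eq:flat}
\max_x\nu_{\gamma,s}(x)\le C/\ell,\qquad
\sum_{x\in\Z_\gamma}\nu_{\gamma,s}(x)^{1/2}\le C\ell^{1/2},\qquad
|H_\gamma(s)-\log\ell|\le C.
\end{equation}
\end{lem}

\begin{proof}
We have $\E e^{zX_s}=e^{s(\phi(z)-1)}$, where $\phi(z):=\E e^{z\xi}$ is either $e^z$ or $\cosh z$. In both cases, $\operatorname{Re}\phi(\lambda+iy)=\phi(\lambda)\cos y$. If $|\lambda|\le1$, then also $\phi(\lambda)\ge1/e$ and $\phi(\lambda)-1-\lambda\E\xi\le\lambda^2$. Fourier inversion with $\lambda=\pm1/L_s$ therefore gives
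\[
\nu_{\infty,s}(x)\,e^{\lambda(x-\E X_s)}
\le\frac1{2\pi}\int_{-\pi}^{\pi}\bigl|\E e^{(\lambda+iy)(X_s-\E X_s)}\bigr|\,dy
\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{s\lambda^2-s(1-\cos y)/e}\,dy
\le\frac C{L_s},
\]
as $s\lambda^2\le1$ and $1-\cos y\ge cy^2$. This is \eqref{eq:env}.

Summing \eqref{eq:env} over a residue class gives $\nu_{\gamma,s}\le C(1/L_s+1/\gamma)$. The sum of square roots is at most $\gamma^{1/2}$ by Cauchy--Schwarz, and at most $\sum_{x\in\Z}\nu_{\infty,s}(x)^{1/2}\le CL_s^{1/2}$ by subadditivity and \eqref{eq:env}. The last claim follows from these two, since the entropy of any law $p$ lies between $-\log\max p$ and $2\log\sum p^{1/2}$, the latter by Jensen's inequality.
\end{proof}

\begin{lem}\label{lem:growth}
For all finite $\gamma\ge2$ and all $s>0$,
\[
H_\gamma'(s)\ge2R_\gamma(s)/\gamma^2\quad\text{and}\quad H_\gamma'(s)\ge c\,r_\gamma(s)/(1+s).
\]
\end{lem}

\begin{proof}
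Write $p:=\nu_{\gamma,s}$ and $\omega:=\max p-\min p$. Two arcs of the cycle join a maximiser of $p$ to a minimiser, so $\sum_x|p(x+1)-p(x)|\ge2\omega$. The forward equation $\partial_sp(x)=\E p(x-\xi)-p(x)$ and Pinsker's inequality give
\[
H_\gamma'(s)=\E\sum_{x\in\Z_\gamma}p(x)\log\frac{p(x)}{p(x+\xi)}\ge2\omega^2 .
\]
Since $\log y\le y-1$, we have $R_\gamma(s)\le\gamma\sum_x(p(x)-1/\gamma)^2\le\gamma^2\omega^2$. The first claim follows.

For the second, note that $\max p\ge e^{-H_\gamma(s)}\ge c/L_s$ by \eqref{eq:flat}. If $\omega\ge\frac12\max p$, then $H_\gamma'(s)\ge c/L_s^2$. Otherwise, $1/\gamma\ge\min p\ge\frac12\max p\ge c/L_s$, and the first claim gives $H_\gamma'(s)\ge cR_\gamma(s)/L_s^2$.
\end{proof}

\begin{lem}\label{lem:conc}
For all finite $\gamma\ge2$, all $s\ge0$ and all $|\theta|\le\frac12$,
\[
\E\bigl[\nu_{\gamma,s}(X_s)^\theta\bigr]\le\exp\bigl(-\theta H_\gamma(s)+C\theta^2r_\gamma(s)\bigr).
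\]
\end{lem}

\begin{proof}
Let $Y:=H_\gamma(s)+\log\nu_{\gamma,s}(X_s)$. Then $\E Y=0$ and, by \eqref{eq:flat}, $Y\le C_0$ for an absolute $C_0>0$. Put $f(y):=e^y-1-y$. We have
\[
f(\theta y)\le4e^{C_0}\theta^2f(-y/2)\quad\text{for all }y\le C_0 .
\]
Indeed, both sides and their first derivatives vanish at $0$, and their second derivatives satisfy $\theta^2e^{\theta y}\le\theta^2e^{C_0-y/2}$. Next, \eqref{eq:flat} and Cauchy--Schwarz give
\[
\E f(-Y/2)=e^{-H_\gamma(s)/2}\sum_{x\in\Z_\gamma}\nu_{\gamma,s}(x)^{1/2}-1
\le C\wedge\bigl(e^{R_\gamma(s)/2}-1\bigr)\le Cr_\gamma(s).
\]
Hence $\E e^{\theta Y}=1+\E f(\theta Y)\le\exp(C\theta^2r_\gamma(s))$.
\end{proof}

\subsection{Fractional Moments: Proof}

\begin{proof}[Proof of Proposition~\ref{prop:mom}]
We first find $\kappa=\kappa(\delta)\in(0,\frac14]$ such that, for all finite $\gamma\ge2$,
\begin{equation}\label{eq:gain}
H_\gamma(u)-H_\gamma(v)\ge2\kappa\,r_\gamma(v).
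\end{equation}
Recall that $r_\gamma$ is non-increasing. If $r_\gamma(u)\ge\frac12r_\gamma(v)$, then integrating Lemma~\ref{lem:growth} shows that the left side is at least $c\log(1+\delta)\,r_\gamma(v)$. Otherwise, $R_\gamma(u)=r_\gamma(u)<\frac12r_\gamma(v)$, and the left side equals $R_\gamma(v)-R_\gamma(u)\ge\frac12r_\gamma(v)$. This proves \eqref{eq:gain}.

Choose $\theta\in(0,\frac12]$ with $C\theta\le\kappa$, where $C$ is the constant of Lemma~\ref{lem:conc}. That lemma with $(\theta,u)$, respectively $(-\theta,v)$, combines with \eqref{eq:gain} to give \eqref{eq:plus}, respectively \eqref{eq:minus}.

It remains to prove \eqref{eq:large}. We have $\nu_{\gamma,s}\ge\nu_{\infty,s}$, with pointwise convergence as $\gamma\to\infty$. So $H_\gamma(v)\to H_\infty(v)$ by dominated convergence, $r_\gamma(v)\to1$ and \eqref{eq:plus} yields
\[
\E\bigl[\nu_{\infty,u}(X_u)^\theta\bigr]\le e^{-\theta H_\infty(v)-\theta\kappa}.
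\]
If $\gamma>KL_u$ with $K\ge1$, then \eqref{eq:env} and the triangle inequality give
\[
\nu_{\gamma,u}(x)-\nu_{\infty,u}(x)=\sum_{j\ne0}\nu_{\infty,u}(x+j\gamma)
\le Ce^{-K}L_u^{-1}e^{|x-\E X_u|/L_u}.
\]
The right side does not involve $\gamma$. Also, $\E e^{\theta|X_u-\E X_u|/L_u}\le C$ by \eqref{eq:env}, as $\theta\le\frac12$, and $L_u^{-1}\le Ce^{-H_\infty(u)}\le Ce^{-H_\infty(v)}$ by \eqref{eq:flat}. Since $y\mapsto y^\theta$ is subadditive, the left side of \eqref{eq:large} is at most
\[
e^{-\theta H_\infty(v)}\bigl(e^{-\theta\kappa}+Ce^{-\theta K}\bigr).
\]
Choose $K$ so large that the bracket is at most $e^{-\theta\kappa/2}$.
\end{proof}

\section{TV Cutoff}\label{sec:cutoff}

\subsection{Precise Statement and Remarks}

\begin{thm}\label{thm:quant}
For all $A>0$ and $\eps\in(0,1)$, there exist $c,m_0>0$ with the following property. If $G$ is Abelian, $k\le A\log|G|$ and $m=k-d(G)\ge m_0$, then
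\[
d_Z\bigl((1-\eps)\tau_*\bigr)\ge1-e^{-cm}\ \text{ for every }Z\in G^k
\qquad\text{and}\qquad
\E D_Z\bigl((1+\eps)\tau_*\bigr)\le e^{-cm}.
\]
\end{thm}

\begin{rmk*}
Pinsker's inequality says that $2d_Z(t)^2\le D_Z(t)$. By Markov's inequality, Theorem~\ref{thm:quant} thus implies the cutoff statement of Theorem~\ref{thm:A}.
\end{rmk*}

\subsection{Outline of Proof}

The law of $W(ks)\bmod\gamma$ is the product $\mu_{\gamma,s}(w):=\prod_{i=1}^k\nu_{\gamma,s}(w_i)$. Both bounds compare $\mu_{\gamma,s}(W(ks))$ with $1/n_\gamma$. The lower bound uses the power $-\theta$ and one modulus; the upper bound uses the power $\theta$ and all moduli.

Fix $\delta:=\eps s_A/(1+s_A)$, and take $\theta$, $\kappa$ and $K$ from Proposition~\ref{prop:mom}. They depend only on $A$ and $\eps$. By \eqref{eq:sA},
\begin{equation}\label{eq:delta}
\eps s\ge\delta(1+s)\quad\text{for all }s\ge\sigma_\infty .
\end{equation}
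So the proposition applies to $(v,u)=((1-\eps)\sigma_*,\sigma_*)$ and to $(v,u)=(\sigma_*,(1+\eps)\sigma_*)$.

\subsection{Lower Bound on Total-Variation Mixing}

\begin{proof}[Proof of Lower Bound in Theorem~\ref{thm:quant}]
Let $v:=(1-\eps)\sigma_*$ and $u:=\sigma_*$. Pick a finite $\gamma\ge2$ with $\sigma_\gamma=\sigma_*$, and fix $Z$. The image of $S(kv)$ in $G/\gamma G$ is a function of $W(kv)\bmod\gamma$; call its law $q$. TV distance contracts under projection, and $y\mapsto y\wedge n_\gamma^{-1}$ is subadditive. Hence
\[
1-d_Z(kv)\le\sum_{g\in G/\gamma G}q(g)\wedge n_\gamma^{-1}
\le\sum_{w\in\Z_\gamma^k}\mu_{\gamma,v}(w)\wedge n_\gamma^{-1}
\le n_\gamma^{-\theta}\sum_{w\in\Z_\gamma^k}\mu_{\gamma,v}(w)^{1-\theta}
=n_\gamma^{-\theta}\,\E\bigl[\nu_{\gamma,v}(X_v)^{-\theta}\bigr]^k .
\]
As $kH_\gamma(u)=\log n_\gamma$, this is at most $e^{-\theta\kappa kr_\gamma(v)}$ by \eqref{eq:minus}. Finally, $kr_\gamma(v)\ge kr_\gamma(\sigma_\gamma)\ge m\log2$ by \eqref{eq:slack}.
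\end{proof}

\subsection{Upper Bound on Total-Variation Mixing}

The randomness of the generators is used only in the next lemma.

\begin{lem}\label{lem:hash}
For all $s\ge0$, $\theta\in(0,1]$ and $\Gamma\ge1$,
\[
\theta\,\E D_Z(ks)\le\sum_{2\le\gamma\le\Gamma}n_\gamma^\theta\,\E\bigl[\nu_{\gamma,s}(X_s)^\theta\bigr]^k
+n^\theta\,\E\Bigl[\,\sup_{\gamma>\Gamma}\nu_{\gamma,s}(X_s)^\theta\Bigr]^k .
\]
\end{lem}

\begin{proof}
Write $W:=W(ks)$ and $p_Z:=p_{Z,ks}$. For a character $\chi$ of $G$ and $j\in\Z$, the mean $\E\chi(Z_i)^j$ is $1$ if the order $\ord\chi$ divides $j$, and $0$ otherwise. So, for fixed $w\in\Z^k$,
\[
\E\bigl[n\,p_Z(w\cdot Z)\bigr]=n\,\P\bigl((W-w)\cdot Z=0\bigr)
=\sum_\chi\E\prod_{i=1}^k\chi(Z_i)^{W_i-w_i}
=\sum_\chi\mu_{\ord\chi,s}(w).
\]
The trivial character contributes $1$. Let $\Sigma(w)$ be the sum of the other terms. Now, $\E D_Z(ks)=\E\log(n\,p_Z(W\cdot Z))$. Apply Jensen's inequality to the average over $Z$, with $W$ fixed, and then use $\theta\log(1+y)\le\log(1+y^\theta)\le y^\theta$. This gives
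\[
\theta\,\E D_Z(ks)\le\theta\,\E\log\bigl(1+\Sigma(W)\bigr)\le\E\bigl[\Sigma(W)^\theta\bigr].
\]
A character of order $\gamma$ factors through $G/\gamma G$, so there are at most $n_\gamma$ of these. There are $n$ characters in all. Thus
\[
\Sigma(W)\le\sum_{2\le\gamma\le\Gamma}n_\gamma\prod_{i=1}^k\nu_{\gamma,s}(W_i)
+n\prod_{i=1}^k\sup_{\gamma>\Gamma}\nu_{\gamma,s}(W_i).
\]
Subadditivity of $y\mapsto y^\theta$ and independence of the $W_i$ complete the proof.
\end{proof}

\begin{proof}[Proof of Upper Bound in Theorem~\ref{thm:quant}]
Let $v:=\sigma_*$ and $u:=(1+\eps)\sigma_*$. By definition of $\sigma_*$,
\[
kH_\gamma(v)\ge\log n_\gamma\quad\text{for all }2\le\gamma\le\infty .
\]
Apply Lemma~\ref{lem:hash} with $s:=u$ and $\Gamma:=KL_u$. By \eqref{eq:large}, its last term is at most $e^{-\theta\kappa k/2}$.

Now let $2\le\gamma\le KL_u$. Then $\gamma\le2KL_v$, so \eqref{eq:flat} gives $R_\gamma(v)\le B$ for some $B\ge1$ depending only on $K$. Hence $r_\gamma(v)\ge R_\gamma(v)/B$. Since $\kappa/B\le1$, we obtain from \eqref{eq:slack} that
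\[
\bigl(kH_\gamma(v)-\log n_\gamma\bigr)+\kappa kr_\gamma(v)
\ge\frac\kappa B\bigl(kH_\gamma(v)-\log n_\gamma+kR_\gamma(v)\bigr)
=\frac\kappa B\bigl(k\log\gamma-\log n_\gamma\bigr)
\ge\frac\kappa B\,m\log\gamma .
\]
By \eqref{eq:plus}, the term indexed by $\gamma$ is therefore at most $\gamma^{-\theta\kappa m/B}$. Altogether,
\[
\theta\,\E D_Z(ku)\le\sum_{\gamma\ge2}\gamma^{-\theta\kappa m/B}+e^{-\theta\kappa k/2}.
\]
As $k\ge m$, this is at most $\theta e^{-cm}$ once $c$ is small and $m_0$ is large, in terms of $A$ and $\eps$.
\end{proof}

\section{Entropic Times: Evaluation}\label{sec:eval}

We now prove parts (i)--(iv) of Theorem~\ref{thm:A}. Fix $A$ with $k\le A\log n$ and write $a:=n^{1/k}$, so that $H_\infty(\sigma_\infty)=\log a$. Let $C$ be the constant in \eqref{eq:flat}. Two bounds are used repeatedly.

First, \eqref{eq:flat} gives $1+\sigma_\infty\ge e^{-2C}a^2$. Together with \eqref{eq:sA}, this shows that
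\begin{equation}\label{eq:low}
\sigma_*\ge\sigma_\infty\gtrsim a^2 .
\end{equation}
Second, Lemma~\ref{lem:growth} integrates to $R_\gamma(s)\le e^{-2s/\gamma^2}\log\gamma$. Comparing this with \eqref{eq:slack} shows that
\begin{equation}\label{eq:up}
\sigma_\gamma\le\tfrac12\gamma^2\log(k/m)\quad\text{for all finite }\gamma .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i) and (ii)]
If $\gamma>e^Ca$, then \eqref{eq:flat} gives $H_\gamma(e^{2C}a^2)\ge\log a\ge\frac1k\log n_\gamma$, so $\sigma_\gamma\le e^{2C}a^2$. For smaller $\gamma$, use \eqref{eq:up}. With \eqref{eq:low}, we get
\[
a^2\lesssim\sigma_*\lesssim a^2\bigl(1+\log(k/m)\bigr).
\]
Part (i) follows because $m\ge1$. In part (ii), both $k/m$ and $a$ are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(iii)]
Fix $\eps\in(0,1)$, and put $v:=\sigma_\infty$ and $u:=(1+\eps)v$. By \eqref{eq:delta}, Proposition~\ref{prop:mom} applies with the constants of \S\ref{sec:cutoff}. We must show that, eventually, $\sigma_\gamma\le u$ for all finite $\gamma\ge2$.

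If $\gamma>KL_u$, then Jensen's inequality and \eqref{eq:large} give
\[
e^{-\theta H_\gamma(u)}\le\E\bigl[\nu_{\gamma,u}(X_u)^\theta\bigr]\le e^{-\theta H_\infty(v)}=a^{-\theta},
\]
so $\sigma_\gamma\le u$. Suppose instead that $\gamma\le KL_u$ and $\sigma_\gamma>u$. By \eqref{eq:slack} and \eqref{eq:flat},
\[
(m/k)\log\gamma\le R_\gamma(\sigma_\gamma)\le R_\gamma(u)\le\log K+C .
\]
As $m\asymp k$, this forces $\gamma\lesssim1$. But then \eqref{eq:up}, the assumption $d(G)\ll\log n$ and \eqref{eq:low} give
\[
\sigma_\gamma\lesssim\log(k/m)\le d(G)/m\ll\log a\le a^2\lesssim\sigma_\infty,
\]
which eventually contradicts $\sigma_\gamma>u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(iv)]
Consider the probability density $g_s(y):=\sqrt s\,\nu_{\infty,s}(\lfloor\E X_s+y\sqrt s\rfloor)$ on $\mathbb R$. As $s\to\infty$, it converges pointwise to the standard Gaussian density. This is the local central limit theorem: the characteristic function of $(X_s-\E X_s)/\sqrt s$ tends to $e^{-z^2/2}$ and is bounded by $e^{-2z^2/\pi^2}$ for $|z|\le\pi\sqrt s$, so one may pass to the limit in the inversion formula.

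For $s\ge1$, the bound \eqref{eq:env} gives $g_s(y)\lesssim e^{-|y|/2}$, and hence $|g_s(y)\log g_s(y)|\lesssim e^{-|y|/4}$. By dominated convergence,
\[
H_\infty(s)-\tfrac12\log s=-\int_{\mathbb R}g_s\log g_s\longrightarrow\tfrac12\log(2\pi e).
\]
If $k\ll\log n$, then $a\to\infty$, so $\sigma_\infty\to\infty$ by \eqref{eq:low}. Thus $\log a=\frac12\log(2\pi e\sigma_\infty)+o(1)$, that is, $\sigma_\infty\sim a^2/(2\pi e)$.
\end{proof}

\section{Concluding Remarks and Open Questions}

\subsection{Cutoff in Relative Entropy}

It is suggested in \cite[\S7.3]{HOT} that, under suitable conditions on $k$ and $d(G)$, there is cutoff in relative entropy at the same time as in TV. The conditions of Theorem~\ref{thm:A} suffice. The upper bound is Theorem~\ref{thm:quant}. For the lower bound, take $\gamma$ with $\sigma_\gamma=\sigma_*$ and $v:=(1-\eps)\sigma_*$. Projecting to $G/\gamma G$ and using \eqref{eq:gain} and \eqref{eq:slack}, we find for every $Z$ that
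\[
D_Z(kv)\ge\log n_\gamma-kH_\gamma(v)\ge2\kappa m\log2\to\infty .
\]

\subsection{Finer Questions}

Our exponent $\theta$ shrinks with $\eps$, so the argument says nothing about the $L_2$ cutoff conjectured in \cite{HOT}. Nor have we tried to resolve the window. A Gaussian limit profile is obtained in \cite{HOT} for some ranges of $k$. It would be interesting to know whether the bound $\E D_Z\le\E\log(1+\Sigma(W))$ can be refined to give the profile throughout the range of Theorem~\ref{thm:A}.

\end{document}
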